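# Reconstruction for regular generating functions: the exact range

Claude

*Autonomous unpublished manuscript*

**Abstract:** Palamodov's inversion formula for the Minkowski–Funk transform requires a certain singular integral to vanish. We determine how far this hypothesis can be removed. In dimension two it can be dropped, and the formula becomes the first term of a convergent series. In dimension $n\ge3$ reconstruction survives all $C^s$-small perturbations of the generating function if $s>2$ and $s\ge (n+1)/2$. For every other $s$, each regular generating function is a $C^s$-limit of smooth regular ones whose transforms are not injective.

## 1. Introduction

Palamodov [1] inverted the transform $M_\theta$, which integrates over the level sets of a regular function $\theta(x,\omega)$, under the hypothesis that a singular integral $\Theta_n$ vanishes. More geometries with exact formulas were found in [2]. Without this hypothesis the problem is Fredholm [3],[4], so the question is whether $M_\theta$ has a kernel. It is stated in [1], with no example, that regularity does not suffice for a bounded inversion.

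The closest earlier result is due to Homan and Zhou [5]. They proved injectivity for analytic data, and showed that it persists under perturbations small in $C^K$ for some $K\gg n$. They asked for the least order needed in their perturbation argument and suggested $C^n$. The known counterexamples [6],[7] keep the lines or hyperplanes and vary a weight (see also the survey [8]). They do not apply to $M_\theta$, whose weight is determined by $\theta$.

We show that regularity alone suffices if and only if $n=2$. For $n\ge3$ we find the exact range of $s$, endpoints included, in which reconstruction is stable under $C^s$ perturbations of $\theta$.

## 2. Geometry and integrals

Let $X$ be a connected Riemannian manifold of dimension $n\geq2$, let $S=\mathrm S^{n-1}$ and $\Sigma=\mathbb R\times S$, and let $\theta$ be a smooth real function on $X\times S$. For $\sigma=(\lambda,\omega)\in\Sigma$ and compactly supported $f$, put
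$$M_\theta f(\sigma)=\int\delta(\theta(x,\omega)-\lambda)f\,dV,\qquad T_\theta f(\tau,\omega)=\int e^{-i\tau\theta(x,\omega)}f\,dV .$$
Thus $M_\theta f\,d\lambda$ is the image of $f\,dV$ under $\theta(\cdot,\omega)$, and $T_\theta f$ is its Fourier transform.

**Definition.** The function $\theta$ is *regular* if for every $\omega$ the map $\kappa_\omega(x)=(\theta(x,\omega),d_\omega\theta(x,\omega))$ is (**i**) a local diffeomorphism and (**ii**) injective.

These are the conditions of [1] for the resolved generating function $\theta-\lambda$. They persist under $C^2$-small perturbations supported in a fixed compact set. Indeed, such a perturbation composes $\kappa_\omega$ with a compactly supported $C^1$-small perturbation of the identity of $\mathbb R^n$.

Palamodov's operator, with its sign fixed by Radon's classical formula, is
$$Rg(x)=\frac1{2(2\pi)^{n-1}D(x)}\int_S\big(|\partial_\lambda|^{n-1}g\big)(\theta(x,\omega),\omega)\,d\omega,\qquad D(x)=\frac1{|S|}\int_S\frac{d\omega}{|\nabla\theta(x,\omega)|^n}.$$
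The main theorem of [1] says that $RM_\theta f=f$ provided that
$$\operatorname{Re}\,i^{-n}\Theta_n(x,y)=0\ \text{ for }x\ne y,\qquad \Theta_n(x,y)=\int_S\frac{d\omega}{(\theta(x,\omega)-\theta(y,\omega)-i0)^n}.\tag{1}$$

For a compact set $K\subset X$ let $L=1_KRM_\theta$, acting in $L_2(K,D\,dV)$. Let $\mathcal N_\theta(K)$ be the kernel of $M_\theta$ in this space, and let $\Pi$ be the orthogonal projection onto it. The next statement is standard.

**Proposition 2.1.** *Let $\theta$ be regular. Compactly supported distributions annihilated by $M_\theta$ are smooth, and $\dim\mathcal N_\theta(K)<\infty$. For $0<t<2/\|L\|$ and $f\in L_2(K)$,*
$$f-\Pi f=t\sum_{k=0}^\infty(I-tL)^k\,1_KR(M_\theta f),$$
*and the series converges geometrically.*

**Proof.** The operator $A=DRM_\theta$ has the kernel
$$\frac1{2(2\pi)^n}\int_S\int_{\mathbb R}|\tau|^{n-1}e^{i\tau(\theta(x,\omega)-\theta(y,\omega))}d\tau\,d\omega .$$
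By (i) and (ii) it is a classical pseudodifferential operator of order $0$ with positive principal symbol [3],[4],[5]. This gives the smoothness. The form $\langle Af,f\rangle$ is a positive multiple of $\iint|\tau|^{n-1}|T_\theta f|^2$, so $L$ is self-adjoint and nonnegative with kernel $\mathcal N_\theta(K)$. By Gårding's inequality, $0$ is not in its essential spectrum. The partial sums of the series are $f-(I-tL)^mf$. ▶

We write $a=O_\mu(B)$ if $|\partial^\alpha a|\le C_\alpha B\mu^{|\alpha|}$ for all $\alpha$, with $C_\alpha$ independent of the large parameters. We set $\langle v\rangle=(1+|v|^2)^{1/2}$, and $C^s$ is the Hölder class.

## 3. Main theorem

For $n\ge3$ consider the condition
$$s>2\quad\text{and}\quad s\ge\frac{n+1}2.\tag{2}$$
It means $s>2$ for $n=3$, and $s\ge(n+1)/2$ for $n\ge4$.

**Theorem 3.1.** *Let $K\subset X$ be compact.*

**(a)** *If $n=2$, then for every regular $\theta$ each $f\in L_2(K)$ is reconstructed by the geometrically convergent series*
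$$f=t\sum_{k=0}^\infty(I-tL)^k\,1_KR(M_\theta f),\qquad 0<t<2/\|L\|.\tag{3}$$

**(b)** *Let $n\ge3$ and let $s$ satisfy (2). Let $\theta_0$ be regular with $\mathcal N_{\theta_0}(K)=0$, for instance any regular function satisfying (1). Let $U$ be a relatively compact neighborhood of $K$. Then there are $\varepsilon,C>0$ such that (3) holds for every regular $\theta$ with $\|\theta-\theta_0\|_{C^s(U\times S)}<\varepsilon$. For all these $\theta$,*
$$\|f\|_{H^{-1/2}}\le C\,\big\||\partial_\lambda|^{(n-2)/2}M_\theta f\big\|_{L_2(\Sigma)},\qquad f\in L_2(K).\tag{4}$$

**(c)** *Let $n\ge3$ and let $s\geq0$ violate (2). Let $\theta_0$ be any regular function, $U\subset X$ a nonempty open set, and $\varepsilon>0$. Then there are a regular $\theta$ and a nonzero $f\in C_0^\infty(U)$ such that*
$$\theta=\theta_0\text{ outside }U\times S,\qquad\|\theta-\theta_0\|_{C^s}<\varepsilon,\qquad M_\theta f\equiv0 .$$

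**Remark 1.** Under (1) we have $L=I$, and (3) with $t=1$ is the formula of [1]. The series itself is Landweber's iteration. The content of the theorem is the description of when it returns $f$.

**Remark 2.** Writing $f\,dV=d\alpha$ relates (a) to the ray transform of 1-forms. Suppose that the level sets are connected curves joining boundary points of a compact surface, one in each oriented direction. Then (a) is essentially contained in the work of Mukhometov [9] and of Assylbekov and Dairbekov [10]. Our proof is different and needs no such assumptions. The principal new statements are (b) and (c). Unlike [5], we do not consider additional weights.

**Remark 3.** Part (c) applies to hyperplanes and to all examples of [1] with $n\ge3$. The positive and negative parts of $f$, normalized, are distinct probability measures with the same image under every $\theta(\cdot,\omega)$. So regularity does not make the generalized sliced Wasserstein distance of [11] a metric.

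Parts (a), (b) and (c) are proved in Sections 4, 5 and 6. By Proposition 2.1, formula (3) follows once $\mathcal N_\theta(K)=0$. In Sections 5 and 6 we identify $X$ with a domain in $\mathbb R^n$ by one of the maps $\kappa_\omega$. We absorb the density of $dV$ into $f$, so that $dV=dx$.

## 4. Families of curves

Let $n=2$, and let $\varphi$ be the angle on $S$. For $x\ne y$, the zeros of $\Delta(\varphi)=\theta(x,\varphi)-\theta(y,\varphi)$ are simple by (ii). The set $X\times X\setminus\mathrm{diag}$ is connected, so the number of zeros is a constant $\nu$.

Let $f$ be real, integrable and compactly supported. Denote by $g(\lambda,p,\varphi)\,d\lambda\,dp$ the image of $f\,dV$ under $\kappa_\varphi$, and put $G(\lambda,p,\varphi)=\int_{-\infty}^pg(\lambda,q,\varphi)\,dq$. Then $M_\theta f=\int g\,dp$.

**Proposition 4.1.** *We have*
$$2\int_\Sigma\int_{\mathbb R}G\,(M_\theta f-G)\,dp\,d\lambda\,d\varphi=\nu\Big(\int_X f\,dV\Big)^2 .$$

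For straight lines and an indicator function this is Crofton's formula for the cubes of chords.

**Proof.** The manifold $W=\{(x,y,\varphi):x\ne y,\ \Delta=0\}$ is a $\nu$-sheeted covering of $X\times X\setminus\mathrm{diag}$. So the pull-back of $f(x)f(y)\,dV(x)dV(y)$ to $W$ is integrable, with integral $\nu(\int f\,dV)^2$.

On $X\times X\times S$ use the coordinates $(\lambda,p)=\kappa_\varphi(x)$, $(\lambda',q)=\kappa_\varphi(y)$ and $\varphi$. Then $\Delta=\lambda-\lambda'$, and the derivative of $\Delta$ in $\varphi$ at fixed $x,y$ is $p-q$. Hence, as densities,
$$f(x)f(y)\,dV(x)\,dV(y)\,d\Delta=|p-q|\,g(\lambda,p,\varphi)g(\lambda',q,\varphi)\,d\lambda\,dp\,d\lambda'dq\,d\varphi .$$
Dividing by $d\Delta$ and restricting to $W$ gives
$$\nu\Big(\int f\,dV\Big)^2=\int_\Sigma\iint|p-q|\,g(\lambda,p,\varphi)g(\lambda,q,\varphi)\,dp\,dq\,d\lambda\,d\varphi .$$
Now write $|p-q|$ as the integral of the indicator of the interval between $p$ and $q$, and change the order of integration. ▶

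If $M_\theta f=0$, then $\int f\,dV=0$, and the identity gives $\int G^2=0$. So $g=0$ and $f=0$. A complex $f$ is treated through its real and imaginary parts. This proves (a). ▶

## 5. Perturbations of a generating function

We smooth the phase at a scale depending on the frequency, as in H. Smith's work on rough wave equations [12]. Lemma 5.1 is an analogue of Hörmander's bound for exotic symbols [13], with a loss in only $n-1$ directions.

Fix compact sets $K_1,K_2\subset X$ with $K\subset\operatorname{int}K_1$ and $K_1\subset\operatorname{int}K_2$. Call a smooth real function $\phi$ a *$\mu$-phase* if

- $\phi-\theta_0$ is supported in $\overline U\times S$ and has $C^2$ norm at most $\varepsilon_0$;
- the second derivatives of $\phi$ are $O_\mu(1)$.

If $\varepsilon_0$ is small, two properties hold uniformly for $x,y\in K_2$. First,
$$|\Delta|+|\nabla_\omega\Delta|\ge c|x-y|,\qquad\text{where }\Delta=\phi(x,\omega)-\phi(y,\omega).\tag{5}$$
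Second, $|\nabla_x\phi|\asymp1$, and
$$(\tau,\omega)\mapsto\tau\nabla_x\phi(x,\omega)\ \text{ is a diffeomorphism }\mathbb R_+\times S\to\mathbb R^n\setminus0\text{ with Jacobian}\asymp\tau^{n-1}.\tag{6}$$
Here we used that $S$ is simply connected for $n\geq3$.

Let $N$ be a large power of $2$. Put $P_N=p(-i\nabla/N)$, where $p\in C_0^\infty(\mathbb R^n\setminus0)$, $0\le p\le1$, and $p(\xi)=1$ for $1\le|\xi|\le2$. Choose a real $\beta\in C_0^\infty(\mathbb R_+)$ such that $\beta(\tau)=1$ whenever $\tau>0$ and $p(\tau\nabla_x\phi)\ne0$. Consider
$$T_N[\phi,a]f(\tau,\omega)=\beta(\tau/N)\int e^{-i\tau\phi(x,\omega)}a(x,\omega)f(x)\,dx$$
as an operator from $L_2(K_1)$ to $L_2(\tau^{n-1}d\tau\,d\omega)$.

**Lemma 5.1.** *If $\phi$ is a $\mu$-phase and $a=O_\mu(1)$, then $\|T_N[\phi,a]\|\le Cm(\mu)$, where*
$$m(\mu)=\begin{cases}1,&\mu\le\sqrt N,\\(\mu^2/N)^{(n-1)/2},&\sqrt N\le\mu\le N,\\N^{(n-1)/2},&\mu\ge N.\end{cases}$$

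**Lemma 5.2.** *Let $0<\delta<1/4$, $\mu_0=N^{1/2-\delta}$ and $\gamma=\delta/8$. If $\phi$ is a $\mu_0$-phase, then*
$$\|P_Nf\|\le C\|T_N[\phi,1]f\|+CN^{-\gamma}\|f\|,\qquad f\in L_2(K_1).$$

**Proof of Theorem 3.1(b).** We may take $2<s<3$ if $n=3$, and $s=(n+1)/2$ if $n\ge4$. In both cases $s\ne n-1$. Choose $\delta<1/4$ with $s(1/2-\delta)\ge1$.

Put $E_\Lambda(f)=\|(1-\Lambda^{-2}\nabla^2)^{-1/2}f\|$ for $\Lambda\geq 1$. Each $f\in L_2(K)$ can be written as
$$f=g+\Lambda^{-1}\operatorname{div}G,\qquad g,G\in L_2(K_1),\qquad\|g\|+\|G\|\le CE_\Lambda(f).\tag{7}$$
Indeed, let $h=(1-\Lambda^{-2}\nabla^2)^{-1}f$, and let $\chi$ be a cutoff supported in $K_1$ and equal to $1$ near $K$. Take $G=-\Lambda^{-1}\chi\nabla h$ and $g=\chi h+\Lambda^{-2}\nabla\chi\cdot\nabla h$.

Under the hypotheses of Lemma 5.1, integration by parts gives
$$\|T_N[\phi,a](\Lambda^{-1}\operatorname{div}G)\|\le Cm(\mu)\Lambda^{-1}\max(N,\mu)\|G\|.\tag{8}$$

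Let $\eta$ be $\theta-\theta_0$ multiplied by a cutoff supported in $U$ and equal to $1$ near $K$. Extend $\eta$ homogeneously in $\omega$. Let $\eta_\mu$ be its convolution with a smooth compactly supported kernel of width $1/\mu$, with integral $1$ and vanishing moments of orders $1,\dots,[s]$. Put $\phi_\mu=\theta_0+\eta_\mu$ and $b_\mu=\eta_{2\mu}-\eta_\mu$.

Then $b_\mu=O_\mu(\varepsilon\mu^{-s})$. For small $\varepsilon$ and $0\le t\le1$, the function $\phi_\mu+tb_\mu$ is a $\mu$-phase. We have
$$T_N[\phi_{2\mu},1]-T_N[\phi_\mu,1]=-i\tau\int_0^1T_N[\phi_\mu+tb_\mu,b_\mu]\,dt .$$
Sum over $\mu=2^j\mu_0$, $j\geq0$, and use Lemma 5.1 together with (7) and (8) for $\Lambda=N$. This gives
$$\|T_N[\theta,1]f-T_N[\phi_{\mu_0},1]f\|\le C\varepsilon E_N(f)\sum_\mu N\mu^{-s}m(\mu)\max(1,\mu/N).$$
In each of the three ranges of $\mu$, the terms form a geometric progression with ratio different from $1$. So the sum is at most
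$$C\big(N\mu_0^{-s}+N^{1-s/2}+N^{(n+1)/2-s}\big)\le C .$$
This is where (2) is used.

Next take $\Lambda=N^{1+\gamma}$ in (7). Apply Lemma 5.2 to $g$, and apply (8) and $\|P_N\operatorname{div}G\|\le CN\|G\|$ to the other term. We get
$$\|P_Nf\|\le C\|T_N[\phi_{\mu_0},1]f\|+CN^{-\gamma}E_\Lambda(f).$$
Since $E_\Lambda(f)\le\Lambda^{1/2}\|f\|_{H^{-1/2}}$, the two estimates combine to
$$N^{-1/2}\|P_Nf\|\le CN^{-1/2}\|T_N[\theta,1]f\|+C\varepsilon N^{-1/2}E_N(f)+CN^{-\gamma/2}\|f\|_{H^{-1/2}} .$$

Square this and sum over dyadic $N\ge N_1$, noting that $\sum_N N^{-1}E_N(f)^2\le C\|f\|^2_{H^{-1/2}}$. For small $\varepsilon$ and large $N_1$, the last two terms are absorbed by the left side. Write $[f]_\theta$ for the norm on the right of (4). We obtain, uniformly in $\theta$,
$$\|f\|_{H^{-1/2}}\le C[f]_\theta+C\|f\|_{H^{-1}}.\tag{9}$$

Suppose that (4) fails for every $\varepsilon$ and $C$. Then there are $\theta_j\to\theta_0$ in $C^s$ and $f_j\in L_2(K)$ with $\|f_j\|_{H^{-1/2}}=1$ and $[f_j]_{\theta_j}\to0$. A subsequence converges in $H^{-1}$ to a distribution $f$ supported in $K$, and $f\ne0$ by (9). Since $T_{\theta_j}f_j\to T_{\theta_0}f$ pointwise, Fatou's lemma gives $T_{\theta_0}f=0$. By Proposition 2.1 the distribution $f$ is smooth, which contradicts $\mathcal N_{\theta_0}(K)=0$. So (4) holds, and (3) follows. ▶

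**Proof of Lemma 5.1.** Write $T=T_N[\phi,a]$. By the Cauchy–Schwarz inequality on level sets, the image of $af\,dx$ under $\phi(\cdot,\omega)$ has $L_2$ norm at most $C\|f\|$. Plancherel's theorem then gives the case $\mu\ge N$. The case $\mu\le\sqrt N$ follows from the case $\mu=\sqrt N$.

Let $\sqrt N\le\mu\le N$. Split $f=\sum f_Q$ over a grid of cubes $Q$ of side $1/\mu$ with centers $x_Q$. For two cubes put $d=|x_Q-x_{Q'}|$ and $\Delta_0(\omega)=\phi(x_Q,\omega)-\phi(x_{Q'},\omega)$. The product $\langle Tf_Q,Tf_{Q'}\rangle$ is an integral in $(x,y,\tau,\omega)$ with the exponential $e^{-i\tau\Delta}$. We integrate by parts in two ways.

Suppose that $d\ge C\mu/N$, so that $d\geq C/\mu$. Then $\Delta/d$ and $\nabla_\omega\Delta/d$ are $O_\mu(1)$ on $2Q\times2Q'\times S$. The exponential is reproduced by the operator
$$\frac{i\,(\Delta\,\tau\partial_\tau+\nabla_\omega\Delta\cdot\nabla_\omega)}{\tau(\Delta^2+|\nabla_\omega\Delta|^2)}.\tag{10}$$
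By (5), each integration by parts with it gains a factor $\mu/(Nd)$.

After that, for each $\omega$ with $|\Delta_0(\omega)|\ge C/\mu$, integrate by parts in $\tau$ alone. Each step gains $(N|\Delta_0|)^{-1}\le(\mu|\Delta_0|)^{-1}$. In all cases we arrive at an amplitude which, as a function of $(x,y)$, is $O_\mu(w_{QQ'})$, where
$$w_{QQ'}(\omega)=\langle Nd/\mu\rangle^{-n}\langle\mu\Delta_0(\omega)\rangle^{-2}.$$

On $2Q$, the function $\tau\phi$ differs from its linear Taylor polynomial at $x_Q$ by $O_\mu(N/\mu^2)=O_\mu(1)$. The same holds on $2Q'$. Move these remainders into the amplitude, cut it off to $2Q\times2Q'$, and expand it in a Fourier series in $(x,y)$. This gives
$$|\langle Tf_Q,Tf_{Q'}\rangle|\le C\iint w_{QQ'}\,G_QG_{Q'}\,\tau^{n-1}d\tau\,d\omega,$$
$$G_Q(\tau,\omega)=\sum_{k\in\mathbb Z^n}\langle k\rangle^{-n-1}\big|\widehat{f_Q}(\tau\nabla_x\phi(x_Q,\omega)+\pi\mu k)\big| .$$
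By (6) and Plancherel's theorem, $\|G_Q\|\le C\|f_Q\|$.

For fixed $Q$ and $\omega$, at most $C2^j(2^i\mu^2/N)^{n-1}$ cubes $Q'$ satisfy $d\le2^i\mu/N$ and $|\Delta_0|\le2^j/\mu$, because $|\nabla_x\phi|\ge c$. Hence $\sum_{Q'}w_{QQ'}\le C(\mu^2/N)^{n-1}$. Schur's test finishes the proof. ▶

**Proof of Lemma 5.2.** Write $T=T_N[\phi,1]$, $r=N^{-1/2-\delta/2}$ and $r_1=N^{-1/2-3\delta/4}$. Integration by parts with (10) bounds the kernel of $T^*T$ by $C_lN^n(\mu_0/(N|x-y|))^l$ for every $l$. So this kernel is $O(N^{-\infty})$ for $|x-y|\ge r_1$.

Take a real $\psi\in C_0^\infty$ with $\int\psi^2=1$, and put $\psi_z(x)=r^{-n/2}\psi((x-z)/r)$. Then $\int\psi_z(x)\psi_z(y)\,dz=k((x-y)/r)$, where $k$ is smooth and $k(0)=1$. Let $\chi\in C_0^\infty$ equal $1$ on the unit ball, and put $e(x)=(1-k(x/r))\chi(x/r_1)$. Then $\|\hat e\|_{L_1}\le Cr_1/r=CN^{-\delta/4}$, and
$$\|Tf\|^2-\int\|T(\psi_zf)\|^2dz=(2\pi)^{-n}\int\hat e(\zeta)\|T(e^{i\zeta\cdot x}f)\|^2d\zeta+O(N^{-\infty})\|f\|^2 .$$
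By Lemma 5.1, the right side is $O(N^{-\delta/4})\|f\|^2$.

Near the support of $\psi_z$, the function $\tau\phi$ differs from its linear Taylor polynomial at $z$ by $O_{1/r}(Nr^2)=O_{1/r}(N^{-\delta})$. A Fourier expansion as in the previous proof, together with (6), gives
$$\|T(\psi_zf)\|\ge c\|P_N(\psi_zf)\|-CN^{-\delta}\|\psi_zf\| .$$
Finally, $\int\|P_N(\psi_zf)\|^2dz$ is the quadratic form of a Fourier multiplier. This multiplier is $p^2(\xi/N)$ convolved with a probability density whose first moment is $O(1/r)$. So the integral is at least $\|P_Nf\|^2-C(Nr)^{-1}\|f\|^2$. The three estimates together prove the lemma. ▶

## 6. Regular families with a kernel

Let $n\geq3$. We first choose an oscillating function whose integrals are small, and then move the hypersurfaces to cancel them exactly. The use of infinitely many shells at the edge of the support follows Boman [6].

**Normalization.** Take $x_0\in U$ and replace $\theta_0$ by
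$$\frac{\theta_0(x_0+tx,\omega)-\theta_0(x_0,\omega)}{t\,|\nabla\theta_0(x_0,\omega)|}.$$
Use $\nabla\theta_0(x_0,\omega)/|\nabla\theta_0(x_0,\omega)|$ as the new variable on $S$. These changes do not affect the problem. Fixing a small $t$, we may assume that $\theta_0$ is as $C^4$-close to $\langle x,\omega\rangle$ on $|x|\le2$ as we wish.

It suffices to find a function $\theta$, equal to $\theta_0$ for $|x|\ge1$, and a nonzero smooth function supported in $|x|\le1$ whose integrals over all the sets $\{\theta(\cdot,\omega)<\lambda\}$ vanish. We make $\theta-\theta_0$ small in $C^2$ as well as in $C^s$, so that $\theta$ is regular.

Let $Z(\sigma)=\{|x|\le2:\theta_0(x,\omega)=\lambda\}$, with unit normal $\nu=\nabla\theta_0/|\nabla\theta_0|$. Let $\rho(\sigma)$ be its distance from the origin, with $\rho=2$ if it is empty. Let $\lambda_\pm(r,\omega)$ be the maximum and the minimum of $\theta_0(\cdot,\omega)$ on $|x|=r$. Where $1/4<\rho<2$, the function $\rho$ is smooth and is determined by $\lambda=\lambda_\pm(\rho,\omega)$.

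**Oscillating shells.** For $i=1,2$ put
$$\phi_i=|x-2e_i|^n,\qquad V_i=\frac{x-2e_i}{n|x-2e_i|^n},$$
where $e_i$ are coordinate vectors. Then $\operatorname{div}V_i=0$ and $V_i\phi_i=1$.

The hypersurfaces $Z(\sigma)$ are nearly flat, so the critical points of $\phi_i|_{Z(\sigma)}$ in the unit ball are nondegenerate. There is also $\gamma\in(0,1/4)$ such that, when $\rho\ge1-\gamma$, there are no critical points in $\{|x|\le1,\ |x_i|\le0.9\}$. Indeed, as $\rho\to1$, the part of $Z(\sigma)$ in the ball shrinks to a point of tangency with the unit sphere, and $\nabla\phi_i$ is radial only on the $x_i$-axis.

Let $b$ be smooth and supported in this set, and let $Q$ be smooth and periodic with mean zero. Consider $I(\sigma)=\int_{Z(\sigma)}b\,Q(\Lambda\phi_i)\,dS$ for $\Lambda\geq1$, allowing an additional fixed smooth factor depending on $(x,\omega)$. Expand $Q$ in a Fourier series. Stationary and nonstationary phase give
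$$|\partial^\alpha I|\le C\Lambda^{|\alpha|-(n-1)/2}\|b\|_{C^{j(\alpha)}}\quad\text{for all }\sigma,\tag{11}$$
$$|\partial^\alpha I|\le C_l\Lambda^{|\alpha|-l}\|b\|_{C^{l+|\alpha|}}\quad\text{for }\rho\ge1-\gamma\text{ and all }l.\tag{12}$$

Fix $d\le\min(\gamma/16,1/800)$. For large $N$ and $k\ge0$ put
$$d_k=2^{-k}d,\qquad N_k=4^kN,\qquad a_k=2^{-k^2}.$$
Let $i=i(k)$ be $1$ for even $k$ and $2$ for odd $k$. Define two nonnegative cutoffs, each a product of a fixed function of $(1-|x|)/d_k$ and a fixed function of $x_i$:

- $\chi_k$ is supported in $\{0.5<(1-|x|)/d_k<1,\ |x_i|<0.9\}$, and equals $1$ on $\{0.6\le(1-|x|)/d_k\le0.9,\ |x_i|\le0.85\}$;
- $\tilde\chi_k$ is supported in the interior of the latter set, and equals $1$ on $\{0.7\le(1-|x|)/d_k\le0.8,\ |x_i|\le0.8\}$.

Let $P$ and $p$ be smooth real $1$-periodic functions. We require that $P$ has mean zero and $P'=1$ on $[0,1/2]$, and that $p\ge0$ has mean one and is supported in $(0,1/2)+\mathbb Z$. Put
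$$f_k=a_kN_k^{-1}\operatorname{div}\big(\chi_kP(N_k\phi_i)V_i\big),\qquad f=\sum_{k\ge0}f_k,\qquad h_k=\tilde\chi_k\,p(N_k\phi_i).$$
The $f_k$ have disjoint supports. The function $f$ is smooth, nonzero, and supported in $1-d\le|x|\le1$. Since $f_k=a_k(\chi_kP'+N_k^{-1}P\,V_i\chi_k)$, we have
$$f=a_k\ \text{ within distance }c/N_k\text{ of }\operatorname{supp}h_k.\tag{13}$$

Let $F=\sum F_k$, where
$$F_k(\sigma)=\int_{\theta_0<\lambda}f_k\,dx=a_kN_k^{-1}\int_{Z(\sigma)}\chi_kP(N_k\phi_i)\langle V_i,\nu\rangle\,dS .$$
Thus $F_k=0$ when $1-\rho\le d_k/2$. The factors $a_k$ beat every power of $2^k$, so (11) and (12) give
$$F=O_N(N^{-(n+1)/2}),\qquad|\partial^\alpha F_k|\le C_{\alpha,l}\,a_k(2^kN)^{-l}\ \text{ for }\rho\ge1-\gamma\text{ and all }l.\tag{14}$$

**Lemma 6.1.** *Let $E\in C^\infty(\Sigma)$ be real and vanish for $\rho\ge1-2d$. Suppose that $F-E=O_N(\delta)$, where $N^{-n}\le\delta\le N^{-2}$. Then for large $N$ there is a smooth $\eta=O_N(\delta)$, supported in $1-d\le|x|\le1$, such that*
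$$\int_{\theta_0+\eta<\lambda}f\,dx=E(\sigma)\quad\text{for all }\sigma .$$

**Proof.** Take a partition of unity $\zeta_k=O_{2^k}(1)$ on $\{\rho<1\}$, depending only on $\rho$. We choose $\zeta_0$ supported in $1-\rho>d$, and $\zeta_k$ supported in $d_k<1-\rho<4d_k$ for $k\ge1$. Put
$$m_k(\sigma)=\int_{Z(\sigma)}(h_k+h_{k+1})\langle\omega,\nu\rangle\,dS=O_{N_k}(1).$$
We claim that $m_k\ge cd_k^{\,n-1}$ on $\operatorname{supp}\zeta_k$.

Along unit speed geodesics of $Z(\sigma)$ we have $(|x|^2)''\ge1$. Since $\rho<1-d_k$, there are therefore points $y,y'\in Z(\sigma)$ with
$$1-|y|=\tfrac34d_k,\qquad1-|y'|=\tfrac34d_{k+1},\qquad|y-y'|\le\sqrt{2d}\le0.05 .$$
As $\min(|y_1|,|y_2|)\le0.71$, either $\tilde\chi_k=1$ on the ball of radius $d_k/20$ about $y$, or $\tilde\chi_{k+1}=1$ on the ball of radius $d_{k+1}/20$ about $y'$. This proves the claim with $p$ replaced by its mean. The contribution of $p-1$ is negligible, by (11) for $k=0$ and by (12) for $k\ge1$.

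Now define
$$u(y,\omega)=-\sum_{k\ge0}\frac{\zeta_k\,(F-E)}{m_k}\big(\theta_0(y,\omega),\omega\big)\left(\frac{h_k(y)}{a_k}+\frac{h_{k+1}(y)}{a_{k+1}}\right).$$
The term $k=0$ is $O_N(\delta)$. For $k\ge1$, on $\operatorname{supp}\zeta_k$ we have $E=0$, $\rho\ge1-\gamma$, and $F_j=0$ for $j<k-2$. Also $a_j/a_{k+1}\le2^{6k}$ for $j\ge k-2$. By (14), all derivatives of $F/a_{k+1}$ are $O((2^kN)^{-l})$ there, for every $l$. The remaining factors and their derivatives grow only polynomially in $2^kN$. So all derivatives of the $k$-th term are $O((2^kN)^{-l})$ for every $l$.

Thus $u$ is smooth and $u=O_N(\delta)$. Moreover $N_k|u|\to0$ on $\operatorname{supp}h_k$ as $N\to\infty$, uniformly in $k$.

The map $\Psi_\omega(y)=y+u(y,\omega)\,\omega$ is a diffeomorphism, equal to the identity outside $1-d\le|y|\le1$. Put $\theta(x,\omega)=\theta_0(\Psi_\omega^{-1}x,\omega)$. The inverse function theorem at the scale $1/N$ gives $\eta=\theta-\theta_0=O_N(\delta)$.

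By (13), $f\circ\Psi_\omega=f$ and $u\nabla f=0$. Hence $\Psi_\omega^*(f\,dx)=(f+\operatorname{div}(fu\,\omega))\,dy$ exactly, and
$$\int_{\theta<\lambda}f\,dx=F+\int_{Z(\sigma)}fu\,\langle\omega,\nu\rangle\,dS=F-\sum_k\zeta_k(F-E)=E .\quad▶$$

**Proof of Theorem 3.1(c) for $n\ge4$.** We may assume $2\le s<(n+1)/2$. Take $E=0$ and $\delta=N^{-(n+1)/2}$. Then $M_{\theta_0+\eta}f=0$, and $\|\eta\|_{C^s}\le CN^{s-(n+1)/2}\to0$. ▶

**Proof of Theorem 3.1(c) for $n=3$.** It suffices to treat $s=2$, where the preceding perturbation is bounded but not small. We add a radial function of larger amplitude. Its integrals are cancelled near the points of tangency, and the correction is spread over about $\log N$ scales.

Let $J=(1-\gamma/2,1-\gamma/4)$. Take real $\chi,\tilde\chi\in C_0^\infty(J)$ with $\chi\not\equiv0$ and $\tilde\chi=1$ on $\operatorname{supp}\chi$. With $r=|x|$ put
$$q(r)=\big(N^{-2}\chi(r)\cos Nr\big)''=-\chi(r)\cos Nr+O_N(N^{-1}),\qquad g(x)=q(r)/r^2 .$$

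Let $A(r,\sigma)$ be the area of $\{v\in\mathrm S^2:\theta_0(rv,\omega)<\lambda\}$. The function $\theta_0(rv,\omega)$ of $v$ has exactly two critical points, both nondegenerate. In Morse coordinates, the area of $\{|y|^2<z\}\subset\mathbb R^2$ for a smooth density is a smooth function of $z\ge0$. So $A$ is smooth, with $\partial_\lambda A>0$, on the closed region $\lambda_-\le\lambda\le\lambda_+$. It equals $0$ or $4\pi$ outside this region.

Put $b(\sigma)=\partial_rA(\rho+0,\sigma)$ for $1/2<\rho<1$. Three integrations by parts give
$$G_0(\sigma):=\int_{\theta_0<\lambda}g\,dx=\int qA\,dr=N^{-2}b(\sigma)\chi(\rho)\cos N\rho+O_N(N^{-3}).\tag{15}$$
Also $G_0=0$ for $\rho\ge1-\gamma/4$.

We define a new function $\theta'$ by the equation $\theta_0(x,\omega)=\Lambda(r,\theta'(x,\omega),\omega)$. Here $\Lambda(r,\sigma)=\lambda$ except for $r\in J$ and $\sigma$ in one of the two regions described below. In all cases $\partial_\lambda\Lambda=1+o(1)$. Then
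$$G(\sigma):=\int_{\theta'<\lambda}g\,dx=\int q(r)A(r,\Lambda(r,\sigma),\omega)\,dr .$$

*The region $\rho<1-3\gamma/4$.* Take a cutoff $\zeta(\rho)$ supported in this region and equal to $1$ for $\rho\le1-\gamma$. Put
$$\Lambda=\lambda-N^{-1/8}\,\frac{\zeta F\,q(r)}{\int q^2\,\partial_\lambda A\,dr}.$$
The denominator is bounded below, so $\Lambda-\lambda=O_N(N^{-17/8})$. Hence $\theta'-\theta_0=O_N(N^{-17/8})$ in this region. Taylor's formula gives
$$G-G_0=-N^{-1/8}\zeta F+O_N(N^{-4}).\tag{16}$$

*The region $1-3\gamma/4\le\rho\le1$.* Here $\lambda=\lambda_\pm(\rho,\omega)$. Take $\psi\in C_0^\infty(1/4,1/2)$ with $\psi\ge0$ and $\int\psi=1$. Define, for $w>0$,
$$\ell(w)=\frac{\psi(\log w/\log N)}{w\log N},\qquad H(w)=2\ell(w)\cos w,$$
and extend both by zero. Thus $\ell$ is a probability density on $[N^{1/4},N^{1/2}]$, with $\int|\ell'|\le CN^{-1/4}$, and $|H^{(j)}(w)|\le C_j/(w\log N)$. Put
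$$\Lambda=\lambda_\pm(\rho+v,\omega),\qquad v=-N^{-1}\tilde\chi(r)H(N(r-\rho)).$$
Note that $v=0$ near the boundary of the region, and that $|v|\ll r-\rho$ wherever $v\neq0$.

The function $A(r,\lambda_\pm(t,\omega),\omega)$ is smooth for $t\le r$ and constant on $t=r$. So its $t$-derivative at $t=r=\rho$ is $-b$. Substitute $r=\rho+w/N$ and use $w\le N^{1/2}$ and $\int|H|\le2$. This gives
$$\begin{aligned}G-G_0&=N^{-2}\int q(\rho+w/N)H(w)\big(b+O_N(N^{-1/2})\big)\,dw\\&=-N^{-2}b\,\chi(\rho)\int\big(\cos N\rho+\cos(N\rho+2w)\big)\ell(w)\,dw+O_N(N^{-5/2})\\&=-N^{-2}b\,\chi(\rho)\cos N\rho+O_N(N^{-9/4}).\end{aligned}\tag{17}$$

We now estimate $\theta'-\theta_0$ in this region. Put $t=\rho(\theta_0(x,\omega),\omega)$, $t'=\rho(\theta'(x,\omega),\omega)$ and $z=r-t$. The function $z$ is smooth and nonnegative, so its gradient in $(x,\omega)$ satisfies $|\partial z|^2\le Cz$.

The function $W=N(t'-t)$ solves $W=\tilde\chi(r)H(w-W)$ with $w=Nz$. It is therefore a smooth function of $(r,w)$ that vanishes for $w\le1$. Its derivatives of order at most $2$ are bounded by $C/(w\log N)$. So the derivatives of $t'-t$ in $(x,\omega)$ of order at most $2$ are bounded by
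$$C\,\frac{1+N|\partial z|^2}{w\log N}\le\frac C{\log N}.$$
The same bound holds for $\theta'-\theta_0=\lambda_\pm(t',\omega)-\lambda_\pm(t,\omega)$. Taking both regions together, $\|\theta'-\theta_0\|_{C^2}\le C/\log N$.

By (14), $(1-\zeta)F=O_N(N^{-3})$. Together with (15), (16) and (17), this gives
$$G+N^{-1/8}F=O_N(N^{-9/4})\quad\text{on }\Sigma .$$
Moreover $G=0$ for $\rho\ge1-\gamma/4$. So Lemma 6.1 applies with $E=-N^{1/8}G$ and $\delta=N^{-17/8}$. Let $\eta$ be the resulting function, and put $\theta=\theta'+\eta$.

The shell $r\in J$ contains the supports of $g$ and of $\theta'-\theta_0$. It is disjoint from the shell $1-d\le r\le1$, which contains those of $f$ and $\eta$. Hence
$$\int_{\theta<\lambda}\big(g+N^{-1/8}f\big)\,dx=G+N^{-1/8}E=0\quad\text{for all }\sigma .$$
Thus $M_\theta$ annihilates the nonzero test function $g+N^{-1/8}f$, while $\|\theta-\theta_0\|_{C^2}\le C/\log N\to0$. This completes the proof of Theorem 3.1. ▶
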